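\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{qst}{Question}
\newtheorem{obs}{Observation}
\newtheorem{defn}{Definition}
\title{Random Colorings and Upper Bounds on Graph Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sernau's theorem that
\[\hom(G,F)\le \hom(K_{d+1},F)^{\frac{n}{d+1}}\]
whenever $G$ is a $d$-regular graph on $n$ vertices and $F$ is the looped part of an exponential graph $H^B$ with $B$ bipartite. The Widom--Rowlinson graph is one such $F$.

We color $G$ at random in such a way that every homomorphism appears with probability at least the reciprocal of the bound. The only tool is the inequality of arithmetic and geometric means. The argument also determines all cases of equality.
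\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $F$, also called an $F$-coloring of $G$, is a map $V(G)\to V(F)$ that carries edges to edges. We write $\hom(G,F)$ for the number of these maps. Graphs are finite and have no multiple edges. They may have loops, except that the regular graph being colored is loop-free.

\begin{qst}\label{question}
Given $F$, how large can $\hom(G,F)$ be for a $d$-regular graph $G$ on $n$ vertices?
\end{qst}

For bipartite $G$, Galvin and Tetali \cite{GT}, extending work of Kahn \cite{Kahn}, proved that
\begin{equation}\label{biclique}
\hom(G,F)\le \hom(K_{d,d},F)^{\frac{n}{2d}}.
\end{equation}
Galvin \cite{Galvin} conjectured that for general $G$ the better of $K_{d,d}$ and $K_{d+1}$ is always extremal. Sernau \cite{Sernau} disproved this, but also found a large family of targets for which $K_{d+1}$ is extremal. That result, Theorem 3 of \cite{Sernau}, is our subject. In it, $H^B$ is the exponential graph, defined in Section \ref{foundations}, and $l(H^B)$ is the subgraph induced by its looped vertices.

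\begin{thm}[Sernau]\label{main}
Let $H$ be any graph, let $B$ be any bipartite graph, and put $F=l(H^B)$. Every loop-free $d$-regular graph $G$ on $n$ vertices satisfies
\[\hom(G,F)\le \hom(K_{d+1},F)^{\frac{n}{d+1}}.\]
\end{thm}

The best-known example is the Widom--Rowlinson graph $H_{\rm WR}$, the three-vertex path with all its vertices looped. This case was conjectured by Galvin, and Cohen, Perkins and Tetali \cite{CPT} proved it by the occupancy method.

The shortest proofs of Theorem \ref{main} that we know of are those of Sernau and of Cohen, Csikv\'ari, Perkins and Tetali \cite{CCPT}; see also Zhao's survey \cite{Zhao}. Written out in full, they have three layers. First the problem is moved to a $(d+1)$-regular bipartite graph on $2n$ vertices. Then \eqref{biclique} is applied. Finally, \eqref{biclique} is derived either from Shearer's lemma and the calculus of conditional entropy (as in the recent survey \cite{Samotij}), or, following Lubetzky and Zhao \cite{LZ}, from Finner's inequality \cite{Finner}, which is itself proved by iterating H\"older's inequality.

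We replace all three layers by one random experiment on $G$. The probability that it produces a given coloring is an explicit product of averages. When each average is replaced by a geometric mean, everything cancels except the desired bound. No auxiliary graph, entropy or form of H\"older's inequality is needed.

Several ingredients have precedents. Splitting a color into two halves is the device of \cite{CCPT}, and is implicit in \cite{Sernau}. Counting the colorings of the extremal graph as a sum of powers of sizes of common neighborhoods is as in \cite{LZ}, and has an entropy counterpart in \cite{Kahn,GT}. Our telescoping product is a counting analogue of the chain rule in the Llewellyn--Radhakrishnan proof of Shearer's lemma (see \cite{Samotij}). The experiment itself is closest to algorithms for sampling from database joins \cite{CY,KHFH}. In particular, Kim, Ha, Fletcher and Han \cite{KHFH} fix one variable at a time by choosing a random source and then a random value from it, followed by a rejection step. What we add is the use of such a sampler, fed with clique colorings and without rejection, as a complete proof of Theorem \ref{main}.

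Since the proof has just one inequality in it, the extremal cases are easy to read off. For $H_{\rm WR}$ they were found in \cite{CPT}.

\begin{thm}\label{equality}
Equality holds in Theorem \ref{main} if and only if $G$ is a disjoint union of copies of $K_{d+1}$, or every two vertices of $F$ are adjacent.
\end{thm}

Section \ref{foundations} unpacks the definition of $l(H^B)$, and Section \ref{clique} proves Theorems \ref{main} and \ref{equality}. Section \ref{operations}, which is not needed for these proofs, shows that the same experiment gives Sernau's families of targets for which $K_{d,d}$ is extremal.

\section{Foundations}\label{foundations}

\begin{defn}
The vertices of $H^B$ are all the maps $V(B)\to V(H)$. Two maps $f$ and $f'$, possibly equal, are adjacent if $f(a)f'(b)\in E(H)$ for every ordered pair $(a,b)$ with $ab\in E(B)$.
\end{defn}

Let $B$ be bipartite with sides $L$ and $R$. A vertex of $H^B$ is then a pair $(x,y)$ consisting of a \emph{left half} $x\colon L\to V(H)$ and a \emph{right half} $y\colon R\to V(H)$. Say that $x$ and $y$ \emph{fit} if $x(a)y(b)\in E(H)$ for every edge $ab$ with $a\in L$ and $b\in R$. The definition now reads
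\begin{equation}\label{adjacent}
(x,y)\text{ is adjacent to }(x',y')\iff x\text{ fits }y'\text{ and }x'\text{ fits }y.
\end{equation}
In particular, $(x,y)$ is a vertex of $F=l(H^B)$ exactly when $x$ fits $y$. Write $N[v]$ for the set consisting of $v$ and its neighbors. We have shown the following.

\begin{obs}\label{halves}
An $F$-coloring of a graph is a choice of halves $(x_v,y_v)$ at each vertex $v$ such that $x_u$ fits $y_v$ whenever $u\in N[v]$. On a complete graph, the condition is that every chosen left half fits every chosen right half.
\end{obs}

For example, let $B=K_2$, and let $H$ be an edge $01$ with a loop at $0$. The halves are bits, and two bits fit unless both are $1$. So $F$ is the looped path $(1,0),(0,0),(0,1)$, which is $H_{\rm WR}$.

\section{Random Colorings and the Maximizer $K_{d+1}$}\label{clique}

\subsection{The Upper Bound}

\begin{thm*}[Restatement of Theorem \ref{main}]
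If $F=l(H^B)$ with $B$ bipartite, and $G$ is loop-free and $d$-regular on $n$ vertices, then $\hom(G,F)\le\hom(K_{d+1},F)^{\frac{n}{d+1}}$.
\end{thm*}

\begin{proof}
Put $r=d+1$ and $M=\hom(K_r,F)$. Give each vertex $v$ of $G$ a deck $D_v$ of $M$ cards, one for each $F$-coloring of the complete graph on $N[v]$. Color $G$ as follows. All choices are uniform, and we give up if asked to choose from an empty set.
\begin{enumerate}
\item The vertices take turns in a fixed order. On its turn, $u$ chooses a vertex $v\in N[u]$, chooses a card of $D_v$, and takes as $x_u$ the left half that this card assigns to $u$. Then each deck $D_w$ with $w\in N[u]$ discards the cards that assign $u$ a different left half.
\item Each vertex $v$ independently chooses $y_v$ from the set $C_v$ of right halves that fit $x_u$ for all $u\in N[v]$.
\end{enumerate}

Fix an $F$-coloring $\phi=(x_v,y_v)_{v\in V(G)}$ of $G$. The discards depend only on the left halves chosen, so $\phi$ determines the state of every deck throughout any run that produces it. By Observation \ref{halves}, the cards left in $D_v$ at the end are those that assign to each $u\in N[v]$ the left half $x_u$ and an arbitrary right half from $C_v$. There are $|C_v|^r$ of them. Since $y_v\in C_v$, no deck is ever empty.

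For $u\in N[v]$, let $p_{uv}$ be the fraction of the current deck $D_v$ that survives the turn of $u$. These fractions telescope:
\[\prod_{u\in N[v]}p_{uv}=\frac{|C_v|^r}{M}.\]
Also, given that the earlier turns agreed with $\phi$, a card chosen from $D_v$ gives $u$ the left half $x_u$ with probability $p_{uv}$. By the inequality of arithmetic and geometric means, and since $v\in N[u]$ if and only if $u\in N[v]$,
\begin{align}
\Pr(\text{the outcome is }\phi)
&=\prod_u\Bigl(\frac1r\sum_{v\in N[u]}p_{uv}\Bigr)\prod_v\frac1{|C_v|}\notag\\
&\ge\prod_v\Bigl(\frac1{|C_v|}\prod_{u\in N[v]}p_{uv}^{1/r}\Bigr)
=M^{-n/r}.\label{amgm}
\end{align}
Distinct outcomes are disjoint events, so there are at most $M^{n/r}$ colorings $\phi$.
\end{proof}

For $F=H_{\rm WR}$, a coloring of $K_{d+1}$ must have all its left bits or all its right bits equal to $0$. Hence $M=2^{d+2}-1$, and we obtain $\hom(G,H_{\rm WR})\le(2^{d+2}-1)^{n/(d+1)}$.

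\subsection{The Case of Equality}

\begin{proof}[Proof of Theorem \ref{equality}]
Either condition clearly gives equality; under the second, both sides are $|V(F)|^n$.

Conversely, suppose that equality holds and that $G$ is not a disjoint union of cliques. Then $G$ has distinct non-adjacent vertices $s$ and $t$ with a common neighbor $w$. Let $s$ take the first turn and $t$ the second. Fix a vertex $(x,y)$ of $F$, and let $\phi$ give this color to every vertex. Equality in the theorem forces equality in \eqref{amgm}, and so $p_{tt}=p_{tw}$.

Let $(X_i,Y_i)_{i=1}^r$ be a uniformly random $F$-coloring of $K_r$. When the turn of $t$ begins, $D_t$ is intact and $D_w$ has been thinned only by $s$. Thus $p_{tt}=p_{tw}$ says that
\[\Pr(X_1=X_2=x)=\Pr(X_1=x)^2.\]
Given $Y_1,\dots,Y_r$, the $X_i$ are independent and uniform among the left halves that fit all the $Y_j$. So $Q=\Pr(X_1=x\mid Y_1,\dots,Y_r)$ satisfies $\mathbb E[Q^2]=\mathbb E[Q]^2$. It is therefore constant, with value $p_{tt}>0$.

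For any vertex $(x',y')$ of $F$, the event $Y_1=\dots=Y_r=y'$ has positive probability. As $Q>0$ on this event, $x$ fits $y'$. Both vertices were arbitrary, so by \eqref{adjacent} every two vertices of $F$ are adjacent.
\end{proof}

\section{Graph Operations and the Maximizer $K_{d,d}$}\label{operations}

The tensor product $G\times A$ has vertex set $V(G)\times V(A)$, with two pairs adjacent when they are adjacent in both coordinates. Reading a map of two variables as a map-valued function of the first gives $\hom(G\times A,H)=\hom(G,H^A)$. Following \cite{Sernau}, call $H$ \emph{bipartite reducible} if $\hom(G,H)^2\le\hom(G\times K_2,H)$ for all graphs $G$.

\begin{thm}[Sernau]\label{other}
The bound \eqref{biclique} holds for all $d\ge1$ and all $d$-regular $G$ when the target is
\begin{enumerate}
\item[(a)] $H^B$, with $H$ arbitrary and $B$ bipartite;
\item[(b)] $H^A$, with $H$ bipartite reducible and $A$ arbitrary;
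\item[(c)] $H_1\times H_2$, provided that it holds for the targets $H_1$ and $H_2$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{adjacent}, an $H^B$-coloring of $G$ is a choice of halves such that $x_u$ fits $y_v$ whenever $u$ lies in the open neighborhood $N(v)$. The proof of Theorem \ref{main} used only that the sets $N[v]$ have size $r$ and that the relation $u\in N[v]$ is symmetric. Running it with $N(v)$ and $r=d$ gives $\hom(G,H^B)\le M^{n/d}$, where $M=\hom(K_d,l(H^B))$. In $K_{d,d}$, the left halves on each side are constrained only by the right halves on the other side, so $\hom(K_{d,d},H^B)=M^2$.

(b) The graph $A\times K_2$ is bipartite, and $K_{d,d}\times K_2$ consists of two copies of $K_{d,d}$. So by (a),
\begin{align*}
\hom(G,H^A)^2&=\hom(G\times A,H)^2\le\hom(G,H^{A\times K_2})\\
&\le\hom(K_{d,d},H^{A\times K_2})^{\frac n{2d}}=\hom(K_{d,d},H^A)^{\frac nd}.
\end{align*}

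(c) A map into $H_1\times H_2$ is a homomorphism exactly when both its coordinates are. Multiply the two bounds.
\end{proof}

For bipartite $G$ we have $\hom(G,H^{K_2})=\hom(G,H)^2$, so part (a) also recovers the Galvin--Tetali bound.

Theorem 1 in the arXiv version of \cite{Sernau} states (b) under the weaker hypothesis that $H$ satisfies \eqref{biclique} for all regular $G$, although the proof there uses bipartite reducibility. The weaker hypothesis does not suffice. Let $H$ consist of $k$ disjoint copies of $C_5$, and let $A=C_5$. Only triangle-free graphs map to $H$, and Sah, Sawhney, Stoner and Zhao \cite{SSSZ} proved \eqref{biclique} for every triangle-free $d$-regular $G$ and every target. So $H$ satisfies the weaker hypothesis. Projection onto $C_5$ shows that $\hom(K_3,H^A)\ge k$, while $\hom(K_{2,2},H^A)\le 5^{20}k$ because $K_{2,2}\times C_5$ is connected and has $20$ vertices. Thus \eqref{biclique} fails for $G=K_3$ and the target $H^A$ once $k>5^{60}$.

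\end{document}
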